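# Exact local roughness and non-Airy fluctuations in the contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-integrated activity of the critical contact process (CP) defines an interface with intrinsic anomalous scaling. Its local roughness exponent, height distribution and covariance have so far been known from simulations. In dimension $d=1$ we determine its height-difference correlation function up to constant factors, at all distances and all large times. As a consequence, the local roughness exponent is exactly half the global one, $\alpha_{\rm loc}=\alpha/2$. We also show that the right-tail exponent of the height distribution is $1/(1-\beta)$, with $\beta$ the growth exponent, and that no rescaling of the covariance converges to the Airy$_1$ form suggested by Barreales *et al.* The proofs start from the box-crossing property of Duminil-Copin, Tassion and Teixeira. For $d\ge2$ we prove one-sided versions of the exponent relations.

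## I. Introduction

Fluctuating interfaces are a standard setting for criticality far from equilibrium [1]. Their universality classes are identified by scaling exponents, by the probability density function (PDF) of the height, and by the height covariance. For flat interfaces in the one-dimensional Kardar-Parisi-Zhang (KPZ) class, these two functions are a Tracy-Widom law and the Airy$_1$ covariance [2].

Some interfaces violate the Family-Vicsek Ansatz. Under intrinsic anomalous scaling, the local slopes keep growing with time, and short distances are governed by a local roughness exponent $\alpha_{\rm loc}$ different from the global exponent $\alpha$ [3,4]. In general $\alpha_{\rm loc}$ has to be measured separately.

The CP [5], whose transition belongs to the directed percolation (DP) class [6], provides an example. Dickman and Muñoz [7] took as the height of a site the total time for which it has been occupied. They found intrinsic anomalous scaling, and related the growth exponent to the density decay exponent by $\beta=1-\theta$.

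Barreales, Meléndez, Cuerno and Ruiz-Lorenzo [8] refined these simulations and measured the PDF and the covariance. For $d=1$ they reported $\alpha_{\rm loc}=0.644(2)$ and agreement with Airy$_1$ within 3%. They found no simple relation between the tails of the PDF and $\beta$. Recent numerical work [9] connects DP with KPZ through a different interface, the front advancing from an active wall. To our knowledge, $\alpha_{\rm loc}$ has not been expressed in terms of DP exponents.

We study the interface of Refs. [7,8] analytically, with three aims: *(i)* to determine its height-difference correlation function, and hence $\alpha_{\rm loc}$; *(ii)* to find the tails of its PDF; and *(iii)* to decide whether its covariance is Airy$_1$. We achieve all three for $d=1$. The main new tool is a smoothness estimate for the law of a critical cluster as a function of the position of its seed.

Sections II and III define the model and the observables. Section IV contains the results, which are compared with simulations in Sec. V and summarized in Sec. VI. Four appendices prove the supporting estimates.

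## II. Model

We work on the infinite lattice $\mathbb Z^d$, which describes the growth regime, at the critical rate $\lambda=\lambda_c$. In the graphical representation [5], each site carries Poisson recovery marks of rate 1, and each ordered pair of neighbors carries Poisson arrows of rate $\lambda/2d$. A *path* moves forward in time, may jump along arrows, and avoids recovery marks.

Let $A_t^S$ be the set reached at time $t$ by paths from $S$ at time 0, with $A_t^x=A_t^{\{x\}}$. The lattice is initially full, so $s(x,t)=1$ if $x\in A_t^{\mathbb Z^d}$ and $s(x,t)=0$ otherwise. Reversing time gives the duality

$$\mathbb P(A_t^S\cap B\ne\emptyset)=\mathbb P(A_t^B\cap S\neq\emptyset).\tag{1}$$

We use two standard inequalities [5,10]. Increasing events are positively correlated, as are decreasing ones (Harris). The probability that two increasing events occur on disjoint paths is at most the product of their probabilities (BK).

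We take $d=1$ unless stated otherwise. Two paths that exchange their order must then meet. Let $H(n,t)$ and $V(n,t)$ be the probabilities that a path inside $[0,n]\times[0,t]$ crosses this box from left to right and from bottom to top, respectively.

**Box-crossing property** (Ref. [11], Theorem 1.3). *There are lengths $\ell_t$ and a constant $c>0$ such that, for large $t$,*

$$H(3\ell_t,t),\ V(\ell_t,3t)\ge c,\qquad H(\ell_t,3t),\ V(3\ell_t,t)\le 1-c.\tag{2}$$

The proof in Ref. [11] is written for oriented bond percolation, and that paper states that its results extend to the one-dimensional CP. We do not reprove (2). Our results specific to $d=1$ rest on it.

Below, $c,C,\epsilon$ are positive constants that may change from line to line, and $t_0$ is a large constant. We write $f\asymp g$ for $cg\le f\le Cg$. Lengths are rounded to integers where needed.

## III. Observables

The density is $\rho(t)=\langle s(0,t)\rangle$. By (1), it equals the survival probability $\mathbb P(A_t^0\ne\emptyset)$. The height and its mean are

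$$h(x,t)=\int_0^t s(x,u)\,du,\qquad \bar h(t)=\int_0^t\rho(u)\,du.\tag{3}$$

The squared roughness is $w^2(t)={\rm Var}\,h(0,t)$ and the covariance is $C_1(r,t)={\rm Cov}[h(0,t),h(r,t)]$. The height-difference correlation function is

$$C_2(r,t)=\langle[h(r,t)-h(0,t)]^2\rangle=2[w^2(t)-C_1(r,t)].$$

Let $N_t$ be the farthest site to the right reached by time $t$ from a permanently active origin. We define the correlation length as

$$\xi(t)=1+\langle N_t\rangle=\sum_{n\ge0}H(n,t).\tag{4}$$

The exponents are defined by $\rho\sim t^{-\theta}$, $\xi\sim t^{1/z}$, $w\sim t^\beta$ and $\alpha=z\beta$, together with

$$C_2(r,t)\sim t^{2\kappa}r^{2\alpha_{\rm loc}}\qquad(r\ll\xi).\tag{5}$$

The anomalous scaling Ansatz implies $\alpha_{\rm loc}=\alpha-z\kappa$ [4]. Our theorems do not assume that these exponents exist. We make that assumption only to translate the theorems into exponent relations.

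## IV. Results

### A. Density and correlation length

The following estimates are proved in Appendices A and B.

**Proposition 1.** *For $t\ge T\ge t_0$ and integers $m\ge1$, one has $\xi(t)\asymp\ell_t$ and*

$$c(t/T)^\epsilon\le\xi(t)/\xi(T)\le C(t/T)^{1-\epsilon},\tag{6}$$

$$\xi(mT)\le m\xi(T),\qquad H(Cm\xi(T),mT)\le e^{-m},\qquad \xi(t)^2\ge ct,\tag{7}$$

$$c\rho(T)\le\rho(2T)\le(1-c)\rho(T),\tag{8}$$

$$\xi(t)\rho(t)^2\ge c(t/T)^\epsilon\,\xi(T)\rho(T)^2.\tag{9}$$

Equations (6) and (9) give $\rho(T)\le C(t/T)^{1/2}\rho(t)$. Integrating over $T$,

$$\bar h(t)\asymp t\rho(t),\qquad \bar h(T)\le C(T/t)^{1/2}\,\bar h(t).\tag{10}$$

### B. Height-difference correlation function

**Theorem 1.** *For all $t\ge t_0$ and all integers $r\ge1$,*

$$C_2(r,t)\asymp\bar h(t)\int_0^t\rho(\tau)\,\min\Big\{1,\frac{r^2}{\xi(\tau)^2}\Big\}\,d\tau.\tag{11}$$

The proof uses two estimates, established in Appendices C and D.

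**Proposition 2 (smoothness).** *For $B\subset\mathbb Z$ let $f(x)=\mathbb P(A_\tau^x\cap B\neq\emptyset)$. Uniformly in $B$, $\tau$ and $r$,*

$$|f(r)-2f(0)+f(-r)|\le C\rho(\tau)\min\{1,r^2/\xi(\tau)^2\}.\tag{12}$$

**Proposition 3 (variance).** *Let $Z=h(0,t)+\sum_{x\ne0}b_xh(x,t)$ be a finite linear combination. With $c$ independent of the $b_x$:*

*(a) In every dimension, ${\rm Var}\,Z\ge c\bar h(t)$ for $t\ge3$.*

*(b) If $d=1$, $t_0\le T\le t/6$, and $b_x=0$ for $0<|x|\le6\ell_T$, then ${\rm Var}\,Z\ge c\,\bar h(t)\bar h(T)$.*

*Proof of Theorem 1.* Translation invariance gives

$$C_2(r,t)=2\iint_{0<u<v<t}\big\langle s(0,u)\,[2s(0,v)-s(r,v)-s(-r,v)]\big\rangle\,du\,dv.\tag{13}$$

Condition on the occupied set $B$ at time $u$. By (1), the conditional mean of $s(x,v)$ is the function $f(x)$ of Proposition 2, with $\tau=v-u$. The integrand is therefore at most $C\rho(u)\rho(\tau)\min\{1,r^2/\xi(\tau)^2\}$. This proves the upper bound.

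For the lower bound, let $D(n)={\rm Var}[h(n,t)-2h(0,t)+h(-n,t)]$. The parallelogram identity reads $4C_2(n,t)=D(n)+C_2(2n,t)$. Since $C_2\le4t^2$, iteration gives

$$C_2(r,t)=\sum_{j\ge0}4^{-j-1}D(2^jr).$$

Let $\tau_n=\sup\{\tau\le t:\xi(\tau)\le n\}$ and $T=\delta\tau_n$, with $\delta$ a small constant. If $T\ge t_0$, then $6\ell_T<n$ by (6), and Proposition 3(b) applies. Otherwise $\bar h(\tau_n)\le C$, and we use Proposition 3(a). In both cases

$$D(n)\ge c\,\bar h(t)\bar h(\tau_n)=c\,\bar h(t)\int_0^t\rho(\tau)\,\mathbf 1[\xi(\tau)\le n]\,d\tau.$$

It remains to note that $\sum_j4^{-j}\mathbf 1[\xi\le2^jr]\ge\frac14\min\{1,r^2/\xi^2\}$. ∎

### C. Roughness and slopes: exponents $\beta$, $\kappa$ and $\alpha_{\rm loc}$

Letting $r\to\infty$ in (11) gives the roughness. For $r=1$, Eqs. (7) and (8) give $\rho(\tau)/\xi(\tau)^2\le C\tau^{-1-\epsilon}$, so the integral converges. Hence

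$$w(t)\asymp\bar h(t),\qquad \langle[h(1,t)-h(0,t)]^2\rangle\asymp\bar h(t).\tag{14}$$

The mean squared slope thus diverges like the first power of the roughness. This excludes Family-Vicsek scaling with bounded slopes.

Now suppose that $\rho=t^{-\theta+o(1)}$ and $\xi=t^{1/z+o(1)}$. Then (14) proves the relation $\beta=1-\theta$ of Ref. [7]. Proposition 1 gives $z\le2$ and $0<\theta\le1/2$, so $0<\alpha<2$. For $r\le\xi(t)$, the integral in (11) is then dominated by times $\tau\approx r^z$, and equals $r^{\alpha+o(1)}$. Comparison with (5) gives

$$\boxed{\ \kappa=\frac\beta2=\frac{1-\theta}2,\qquad\alpha_{\rm loc}=\frac\alpha2=\frac{z(1-\theta)}2\ }\tag{15}$$

These relations have a simple interpretation. The activity near two sites a distance $r$ apart comes in about $t^\beta/r^\alpha$ episodes of duration $r^z$. Each episode changes their height difference by about $r^\alpha$, with a random sign.

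### D. PDF of front fluctuations

**Theorem 2.** *In every dimension, for $t>0$ and integers $m\ge1$,*

$$\mathbb P[h(0,t)\ge4m\bar h(t/m)]\le e^{-m}.\tag{16}$$

*For $d=1$ and $t\ge(m+1)t_0$,*

$$\mathbb P[h(0,t)\ge c\,m\bar h(t/m)]\ge e^{-Cm}.\tag{17}$$

*Proof.* Refilling the lattice can only increase later occupation. Hence, for $t_1<\dots<t_n$,

$$\Big\langle\prod_i s(0,t_i)\Big\rangle\le\rho(t_1)\prod_{i>1}\rho(t_i-t_{i-1}).$$

Integrating, as in Kac's moment formula, gives

$$\langle h(0,t)^n\rangle\le n!\,\bar h(t)^n,\qquad\langle e^{h/2\bar h}\rangle\le2.\tag{18}$$

Refilling at multiples of $t/m$ bounds $h(0,t)$ by a sum of $m$ independent copies of $h(0,t/m)$. By Markov's inequality, the probability in (16) is at most $2^me^{-2m}\le e^{-m}$.

For (17), put $T=t/(m+1)$. We use a *ladder*, defined in Appendix A, covering $[0,t]$ with a rung in every step. It is present with probability at least $e^{-Cm}$, and its rails are occupied because they start at time 0.

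For $1\le j\le m$, let $F_j$ be the measure of the times $v\in[jT,(j+1)T]$ at which $(0,v)$ is reached by a path starting at time $(j-1)T$. Such a path meets an occupied point of the ladder. So $h(0,t)\ge\sum_jF_j$ whenever the ladder is present.

By (8) and (10), $\langle F_j\rangle\ge T\rho(2T)\ge c\bar h(T)$. By (18), $\langle F_j^2\rangle\le2\bar h(T)^2$. The Paley-Zygmund inequality gives $\mathbb P[F_j\ge c\bar h(T)]\ge c$. These $m$ events and the ladder are all increasing, so the Harris inequality yields (17). ∎

Reference [8] fits the tails of $\chi=(h-\bar h)/t^\beta$ to the forms $\exp(-c|\chi|^{\eta_\pm})$. If $\rho\asymp t^{-\theta}$, then $m\bar h(t/m)\asymp m^\theta\bar h(t)$. Theorem 2 then gives $-\ln\mathbb P(\chi>x)\asymp x^{1/\theta}$ for $C\le x\le ct^\theta$, that is,

$$\eta_+=\frac1\theta=\frac1{1-\beta}.$$

In higher dimensions, (16) gives $\eta_+\ge1/\theta$. On the left, $h\ge0$ bounds $\chi$ below by a constant, so there is no asymptotic exponent $\eta_-$.

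### E. Front covariance

Let $g(u)$ be the Airy$_1$ covariance, normalized to $g(0)=1$. We need two known properties:

$$1-g(u)\ge cu\quad(u\to0^+),\qquad g(u)\ge e^{-Cu^3}\quad(u\ge2).\tag{19}$$

The first follows by Fatou's lemma from the convergence of the rescaled Airy$_1$ increments to Brownian motion [12]. The second follows from Theorem 1.1 of Ref. [13].

If $\rho$ and $\xi$ are pure powers, Theorem 1 gives $1-C_1/w^2\asymp(r/\xi)^\alpha$ for $r\le\xi$. Since $\alpha\approx1.33$, this is incompatible with (19). The conclusion can also be reached without power laws or numerical input.

**Theorem 3.** *There are no times $t_k\to\infty$ and lengths $L_k>0$ such that $C_1(\lfloor uL_k\rfloor,t_k)/w^2(t_k)\to g(u)$ for all $u>0$.*

*Proof.* We first bound the covariance at large distances. Recompute $h(0,t)$ and $h(r,t)$ using only paths that stay at distance less than $r/2$ from the respective site. The new heights are independent and no larger than the old ones. They equal the old ones except on an event of probability at most $4H(\lfloor r/2\rfloor,t)$. The Cauchy-Schwarz inequality, with (7), (14) and (18), gives

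$$C_1(r,t)/w^2(t)\le Ce^{-m/2}\quad\text{if }r\ge Cm\,\xi(t/m)\text{ and }t\ge mt_0.\tag{20}$$

Suppose now that $t_k$ and $L_k$ exist. If $L_k/\xi(t_k)\to\infty$ along a subsequence, then (20) gives $g(u)=0$ for $u>0$. If $L_k/\xi(t_k)\to0$, then (6), (10) and (11) give $g\equiv1$. Both are false, so $L_k\asymp\xi(t_k)$.

Pass to a subsequence along which the limits $v_m=\lim_k\xi(t_k/m)/\xi(t_k)$ exist for all $m$. By (7), $v_m\ge1/m$. Take $u=Cmv_m\ge2$. Then (19) and (20) give $e^{-Cu^3}\le Ce^{-m/2}$, and therefore

$$v_m\ge c\,m^{-2/3}.$$

Together with (9) and (10), this yields

$$\limsup_k\frac{\bar h(t_k/m)}{\bar h(t_k)}\le C\,m^{-1-\epsilon/2}\,v_m^{-1/2}\le C\,m^{-2/3-\epsilon/2},$$

where we may assume $\epsilon\le1$. Split the integral in (11) at the times $2^{-j}t_k$ and let $k\to\infty$. The terms with large $j$ are uniformly small by (10). We obtain

$$1-g(u)\le C\sum_{j\ge0}2^{-j(2/3+\epsilon/2)}\min\{1,u^22^{4j/3}\}\le Cu^{1+3\epsilon/4}.$$

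For small $u$ this contradicts (19). ∎

## V. Discussion

Table I compares the exponent relations with the largest simulations of Ref. [8]. We use the DP values [6] $\theta=0.159464,\ 0.4505,\ 0.732$ and $z=1.580745,\ 1.7660,\ 1.901$ for $d=1,2,3$.

**Table I.** Values from the relations of this paper, and fitted values from Ref. [8]. Starred entries depend on the additional assumption described below.

| $d$ | $\alpha_{\rm loc}$ | Ref. [8] | $\kappa$ | Ref. [8] | $\eta_+$ | Ref. [8] |
|---|---|---|---|---|---|---|
| 1 | 0.6643 | 0.644(2) | 0.4203 | 0.4283(18) | 6.271 | 3.12(2) |
| 2 | 0.485* | 0.453(7) | 0.275* | 0.2898(10) | $\ge2.22$ | 1.559(6) |
| 3 | 0.255* | 0.17(4) | 0.134* | 0.191(2) | $\ge1.37$ | 1.251(13) |

The differences exceed the quoted statistical errors, but in $d=1,2$ the fitted $\alpha_{\rm loc}$ and $\kappa$ drift toward our values. In $d=1$, as the system size grows from 512 to 8192, $\alpha_{\rm loc}$ rises from 0.624(8) to 0.644(2), and $\kappa$ falls from 0.4396(11) to 0.4283(18).

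Equation (11) suggests a reason. For pure powers, its integral has a negative correction of relative size $(r/\xi)^{2-\alpha}$. This decays slowly, lowers the effective $\alpha_{\rm loc}$, and raises the effective $\kappa$. The explanation is only indicative, because (11) holds up to constant factors.

By Theorem 2, the fitted tail exponents cannot be asymptotic in any dimension. By Theorem 3, the agreement with Airy$_1$ is approximate. The deviations noticed in Ref. [8] occur at small arguments, where (11) replaces the linear Airy$_1$ cusp by the power $\alpha$.

In $d=2,3$, Proposition 3(a) proves $\kappa\ge(1-\theta)/2$, and (13) remains valid. Suppose that (12) also holds there, as one expects from a twice differentiable DP scaling function. Since $\theta+2/z>1$, Eq. (13) then gives $\kappa=(1-\theta)/2$, and the anomalous scaling Ansatz gives $\alpha_{\rm loc}=\alpha/2$. We have not proved (12) for $d\ge2$, because our argument uses planarity.

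## VI. Summary and Conclusions

For the critical one-dimensional CP, the density and the correlation length determine the height-difference correlation function up to constants. The anomalous scaling therefore involves no new exponent: $\alpha_{\rm loc}=\alpha/2$ and $\kappa=\beta/2$. The height distribution has bounded support on the left and tail exponent $1/(1-\beta)$ on the right. The covariance is not Airy$_1$ in any scaling limit. The full shapes of the scaling functions, and the exponent equalities in $d=2,3$, remain open.

## Appendix A: Crossing estimates

Here we prove Proposition 1, except for (9). We write $\ell=\ell_t$.

**Spreading.** Disjoint strips are crossed independently, so (2) gives

$$H(k\ell,3t)\le Ce^{-ck}.\tag{A1}$$

Together with $H(3\ell,t)\ge c$, this shows that $\xi(t)\asymp\ell$.

At each multiple of $T$, move the active origin to the farthest site reached so far. This bounds $N_{mT}$ by a sum of $m$ independent copies of $N_T$. The first two statements in (7) follow, the second by (A1) and a Chernoff bound.

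For a large fixed $M$, we have $V(3\ell,Mt)\le(1-c)^M<V(\ell_{Mt},Mt)$. Hence $\ell_{Mt}>3\ell$, and iteration gives the lower bound in (6).

**The right edge.** Let $R_t=\max A_t^{(-\infty,0]}\le N_t$, and consider crossings during $[0,t]$.

- We have $R_t\ge\ell$ if $[-\ell,0]$ and $[\ell,2\ell]$ are crossed vertically and $[-\ell,2\ell]$ is crossed from left to right.
- We have $R_t\le-\ell/2$ if $[-3\ell/2,3\ell/2]$ has no vertical crossing and neither of its outer thirds has a left-right crossing.

Each case has probability at least $c$, by (2) and Harris. In particular, the positive part satisfies $\langle R_t^+\rangle\asymp\xi(t)$. Now $R_{2t}\le R_t+R_t'$ with $R_t'$ an independent copy, and the two terms have opposite signs and size of order $\ell$ with probability at least $c$. Hence $\langle R_{2t}^+\rangle\le(2-c)\langle R_t^+\rangle$. Iteration gives the upper bound in (6), a multiscale form of the sublinear bound in Ref. [11].

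Vertical crossings of disjoint boxes give $\mathbb P(R_t<-k\ell)\le Ce^{-ck}$. With (A1), this shows ${\rm Var}\,R_t\le C\xi(t)^2$.

For a lower bound on the variance we use Durrett's lemma [14]. If $S$ is infinite with maximum $e$, adding the site $e+1$ raises $\langle\max A_u^S\rangle$ by $\langle(\max A_u^{e+1}-\max A_u^S)^+\rangle$. This is smallest for $S=(-\infty,e]$, where it equals 1 by translation invariance. Thus the martingale $\langle R_t\mid\text{marks up to time }u\rangle$ jumps by at least 1 whenever the rightmost particle gives birth to its right. Such births have rate $\lambda/2$, so ${\rm Var}\,R_t\ge\lambda t/2$. This completes (7).

**Extinction.** An interval of length $\ell$ dies by time $t$ if the concentric interval of length $3\ell$ has no vertical crossing and its outer thirds have no outward crossing. By Harris, for each $K$,

$$\mathbb P(A_t^{[0,K\ell]}=\emptyset)\ge c_K>0.\tag{A2}$$

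**Long crossings.** Gluing $O(n)$ alternating horizontal and vertical crossings from (2) gives $V(3\ell,nt)\ge c^n$ and $H(n\ell,nt)\ge c^n$. Apply the latter at time $t/n$. Since $n\ell_{t/n}\ge cn^\epsilon\ell$ by (6),

$$H(K\ell,t)\ge c_K>0\qquad\text{for every }K\text{ and }t\ge t_0(K).\tag{A3}$$

**Ladders.** Put $a=3\ell_T$, and divide a time interval into $n$ *steps* of duration $T$. A *ladder* consists of two *rails*, which are vertical crossings of $[-2a,-a]$ and $[a,2a]$ over the whole interval, and of *rungs* in specified steps. A rung is a pair of crossings of $[-2a,2a]$, one in each direction, within its step. By Harris, a ladder has probability at least $c^n$.

A rung transmits occupation from either rail to the other. Planarity also gives:

**(L)** *Suppose that, during the time of the ladder, a path visits $(-a,a)$ and spans a step with a rung. Then it meets a rail, or it meets that rung on a stretch leading from one rail to the other.*

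**Cluster width.** Define $W_T(S)=1+{\rm diam}(S)/\xi(T)$, with $W_T(\emptyset)=0$. If the cluster of the origin reaches $\pm2a$ by time $T$ and both rails are present, it survives to time $T$. By Harris, it therefore reaches $\pm2a$ with probability at most $C\rho(T)$. Spreading farther requires an independent crossing, controlled by (A1). For every $p\ge1$ we obtain

$$\langle W_T(A_T^0)^p\rangle\le C_p\,\rho(T),\qquad\langle W_T(A_{3T}^S)^p\rangle\le C_pW_T(S)^p,\tag{A4}$$

where the second bound uses only (A1).

**Density.** A ladder on $[0,2T]$ with a rung in the first step extends survival from time $T$ to time $2T$. This gives the lower bound in (8). By (A4), a cluster alive at time $T$ has diameter at most $C\xi(T)$ with conditional probability at least $1/2$. Then (A2) gives the upper bound.

Finally, for $t\ge T\ge t_0$,

$$q(T,t):=\mathbb P\big(A_t^{\mathbb Z}\cap(-a,a)\neq\emptyset\big)\asymp\rho(t)/\rho(T).\tag{A5}$$

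For the lower bound, note that $\rho(t+T)$ is the probability that $A_t^{\mathbb Z}$ meets an independent copy of $A_T^0$. Cover the latter by intervals of length $a$. Then (8) and (A4) give $c\rho(t)\le\rho(t+T)\le Cq\rho(T)$.

For the upper bound, take a three-rung ladder on $[t-T,t+2T]$. On the event in (A5), property (L) makes one rail occupied at time $t$, and both at time $t+T$. Any path from time $t+T$ to $(0,t+2T)$ then meets an occupied point. By Harris, $\rho(t)\ge\rho(t+2T)\ge cq\rho(T)$.

## Appendix B: Clusters that come close must meet

The following lemma is an oriented analogue of gluing estimates in planar percolation [15]. The counting of scales in its proof is in the spirit of Ref. [16].

**Lemma.** *Let $S,B$ be finite and nonempty, $T\ge t_0$, and $1\le r\le\xi(T)$. Let $X$ be the set reached at time 0 from $S$ at time $-T$. Let $Y$ be the set of sites at time 0 from which $B$ is reached at time $T$. There is a constant $\gamma>0$ such that, except with probability*

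$$CW_T(S)\,[r/\xi(T)]^\gamma,$$

*either ${\rm dist}(X,Y)>r$, or $X\cap Y$ contains more than $\gamma\ln[\xi(T)/r]$ points at mutual distances greater than $r$.*

*Proof.* **Step 1: exploration from the left.** Suppose ${\rm dist}(X,Y)\le r$. The pairs in $X\times Y$ at distance at most $r$ are closed under coordinatewise minimum, so there is a least pair $(x,y)$. Being the least pair depends only on $X\cap(-\infty,x]$ and $Y\cap(-\infty,y]$.

Let $\Gamma^-$ be the leftmost path from $S$ to $(x,0)$, and $\Gamma^+$ the leftmost path from $(y,0)$ to $B$. The pointwise minimum of two paths is a path. Therefore these two half-sets, and $\Gamma^\pm$ themselves, are determined by the marks on or to the left of $\Gamma^\pm$. By the strong Markov property of Poisson processes [17], the marks to the right keep their original law given $\Gamma^\pm$. These include the arrows between $\Gamma^\pm$ and the neighboring site on the right.

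**Step 2: scales.** Using (6), fix an integer $M\ge3$ with $\xi(Mt)\ge4\xi(t)$ for $t\ge t_0$. For a large constant $K$, put

$$T_i=M^{-i}T,\qquad a_i=K\xi(T_i),\qquad i=1,\dots,m.$$

Here $m$ is the largest index with $b:=\xi(T_m)\ge r$ and $T_m\ge t_0(K)$. By (7), $\xi(T)\le M^mb$ and $\xi(T)\le C_KM^mr$. The claim is trivial when $\xi(T)/r$ is bounded, so we may take $m$ large.

Call scale $i$ *good* if $\Gamma^\pm$ stay to the right of $x-a_i$ during $[-T_i,T_i]$. Let $x_0$ be the multiple of $b$ with $x_0\le x<x_0+b$. If scale $i$ is not good, the strip $[x_0-3a_i/4,\,x_0-a_i/4]$ is crossed horizontally during $[-T_i,T_i]$.

For fixed $x_0$ these strips are disjoint. By (A1), each is crossed with probability at most $p_K=Ce^{-cK}$. So at least half of them are crossed with probability at most $2^mp_K^{m/2}$.

Except with probability $Ce^{-cm}$, the set $X$ lies within $m\xi(T)$ of the convex hull of $S$. This leaves at most $CW_T(S)\,mM^m$ values of $x_0$. Choose $K$ so that $2M\sqrt{p_K}\le1/2$. A union bound shows that at least $m/2$ scales are good, except with probability $CW_T(S)e^{-cm}$.

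**Step 3: bridges.** Given $\Gamma^\pm$, replace the explored marks by independent ones. At scale $i$, ask for the following crossings in the resulting configuration:

- $[x-a_i,x+2a_i]\times[-T_i,-T_i/2]$ from left to right;
- $[x+a_i,x+2a_i]\times[-T_i,T_i]$ vertically;
- $[x-a_i,x+2a_i]\times[T_i/2,T_i]$ from right to left.

By (2), (A3) and Harris, this event has probability at least $c_K$. Different scales use disjoint regions, so they are independent.

At a good scale, the three crossings contain a path that starts to the left of $\Gamma^-$, passes time 0 in $[x+a_i,x+2a_i]$, and ends to the left of $\Gamma^+$. Consider its portion between the last meeting with $\Gamma^-$ and the first meeting with $\Gamma^+$. This portion uses only original marks, so its position at time 0 belongs to $X\cap Y$.

Different scales give points more than $r$ apart. By a binomial estimate, more than $c_Km/4$ good scales succeed, except with probability $e^{-cm}$. Since $m\ge\log_M[\xi(T)/r]-C$, the lemma follows. ∎

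**Proof of (9).** Apply the lemma with duration $t$, with $r=\xi(T)$, and with $S=B=[0,\ell_t]$. By (2), $X\cap Y\ne\emptyset$ with probability at least $c$. Divide $\mathbb Z$ into cells of length $r$.

If $t/T$ is large, then by (6) and (A1), with probability at least $c/2$, the set $X\cap Y$ meets at least $c\ln(t/T)$ cells in a fixed window of length $C\xi(t)$. By independence and duality, a given cell meets both $X$ and $Y$ with probability at most $Cq(T,t)^2$. Taking expectations and using (A5),

$$c\ln(t/T)\le C\,\frac{\xi(t)\rho(t)^2}{\xi(T)\rho(T)^2}.$$

Thus $\xi\rho^2$ at least doubles when time is multiplied by a large fixed factor. Iterating, and using (8) for intermediate times, gives (9).

## Appendix C: Smoothness in the seed position

We first obtain a Hölder estimate by coupling. We then iterate it using translation invariance, as is done with difference quotients in elliptic regularity theory [18]. Write $W=W_T$, and let $r\le\xi(T)$.

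**Step 1: coupling.** We claim that, for finite nonempty $S$, the sets $A_{3T}^S$ and $A_{3T}^{S+r}$ can be coupled so that

$$\mathbb P(\text{they differ})\le CW(S)^2[r/\xi(T)]^{\gamma/2}.\tag{C1}$$

Run the first process from time $-T$, obtaining $X$ at time 0. Let the second process equal $X+r$ at time 0, and use the same marks for both during $[0,2T]$. Except with probability $Ce^{-cn}$, both final sets lie in the interval $J$ obtained by enlarging the convex hull of $S$ by $(n+1)\xi(T)$ on each side.

For $y\in J$, let $B_y$ be the set of sites at time $T$ from which $(y,2T)$ is reached. We bound the number of distinct nonempty sets $B_y$. By planarity, $\min B_y$ and $\max B_y$ are nondecreasing in $y$, and two such sets with the same endpoints coincide. If $\max B_y<\max B_{y'}$, the paths from these two maxima to $y$ and $y'$ are disjoint. The same holds for the minima.

By (A2) and duality, an interval of length $\ell_T$ at time $2T$ is reached from time $T$ with probability at most $1-c$. By BK, the maximal number of disjoint paths reaching it has bounded mean. Hence the expected number of distinct nonempty $B_y$, $y\in J$, is at most $C[W(S)+n]$.

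Condition on the marks in $[T,2T]$, which fixes the $B_y$. Let $Y_y$ be the set of sites at time 0 from which $B_y$ is reached. The two processes differ at $y$ only if exactly one of $X$ and $X+r$ meets $Y_y$. The other one is then disjoint from $Y_y$ but within distance $r$ of it. Applying the lemma to $S$, to $S+r$, and to each distinct $B_y$ gives

$$\mathbb P(\text{they differ})\le C[W(S)+n]\,W(S)\,[r/\xi(T)]^\gamma+Ce^{-cn}.$$

The choice $n=[\xi(T)/r]^{\gamma/2}$ proves (C1).

**Step 2: iteration.** For a signed measure $\mu$ on finite nonempty sets, define $\|\mu\|_p=\sum_S|\mu(S)|\,W(S)^p$. Let $\mathsf P_t$ evolve measures for a time $t$, discarding the mass that reaches $\emptyset$. Let $U$ translate sets by $r$. These operators commute. By (C1), (A4) and Cauchy-Schwarz,

$$\|(1-U)\mathsf P_{3T}\,\mu\|_p\le C_p\,[r/\xi(T)]^{\gamma/4}\,\|\mu\|_{p+1}.\tag{C2}$$

Fix an integer $n\ge3$ with $n\gamma/4\ge5/2$, and put $\tau=(3n+1)T$. Let $\mu_\tau=\mathsf P_\tau\delta_{\{0\}}$ and $\omega_k(r)=\|(1-U)^k\mu_\tau\|_0$. We have

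$$(1-U)^n\mu_\tau=[(1-U)\mathsf P_{3T}]^n\mu_T,$$

and $\|\mu_T\|_n\le C\rho(T)$ by (A4). Applying (C2) $n$ times, and then (6) and (8), gives

$$\omega_n(r)\le C\rho(\tau)\min\{1,r/\xi(\tau)\}^{5/2}.\tag{C3}$$

For $r>\xi(T)$ or $T<t_0$, this bound follows directly from $\omega_n\le2^n\rho(\tau)$.

**Step 3: lowering the order.** We use Marchaud's argument [19]. The polynomial $(1-U)^k-2^{-k}(1-U^2)^k$ is divisible by $(1-U)^{k+1}$. Hence $\omega_k(r)\le2^{-k}\omega_k(2r)+C_k\omega_{k+1}(r)$. Since $\omega_k$ is bounded,

$$\omega_k(r)\le C_k\sum_{j\ge0}2^{-jk}\,\omega_{k+1}(2^jr).$$

For $k\ge3$, this carries the bound (C3) from order $k+1$ to order $k$. For $k=2$, it gives $\omega_2(r)\le C\rho(\tau)\min\{1,r^2/\xi(\tau)^2\}$. The left side of (12) is at most $\omega_2(r)$, so Proposition 2 is proved.

## Appendix D: Lower bounds on the variance

We choose sets of marks $Q_1,Q_2,\dots$ in successive time blocks, and events $\mathcal S_j$ that do not depend on $Q_j,Q_{j+1},\dots$. They are arranged so that, on $\mathcal S_j$, the marks in $Q_j$ affect $Z$ only through an occupation time $G_j$ of the origin within block $j$.

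Reveal first all marks outside the $Q_j$, and then $Q_1,Q_2,\dots$ in order. Orthogonality of martingale increments gives

$${\rm Var}\,Z\ge\sum_j\big\langle\mathbf 1_{\mathcal S_j}{\rm Var}_{Q_j}G_j\big\rangle,\tag{D1}$$

where ${\rm Var}_{Q_j}$ is the variance with all other marks held fixed.

**Proof of Proposition 3(a).** Use blocks $[u,u+3]$ with $u=0,3,6,\dots$. Let $Q$ consist of the recovery marks at the origin during $[u+1,u+2]$. The event $\mathcal S$ requires that:

- $s(0,u)=1$;
- there are no other recovery marks at the origin or its neighbors during the block;
- the origin sends an arrow to every neighbor during $[u,u+1]$;
- the origin receives no arrow during $[u+1,u+2]$, and at least one during $[u+2,u+3]$.

Then $\mathbb P(\mathcal S)=c\rho(u)$. On $\mathcal S$, the neighbors are occupied throughout $[u+1,u+3]$, and the origin is occupied at time $u+3$. So $Q$ affects only $G=\int_{u+1}^{u+3}s(0,v)\,dv$.

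We have $G=2$ if $Q$ is empty, and $G\le3/2$ if $Q$ has a mark before time $u+3/2$. Hence ${\rm Var}_QG\ge c$, and (D1) gives ${\rm Var}\,Z\ge c\sum_u\rho(u)\ge c\bar h(t)$.

**Proof of Proposition 3(b).** Use $\lfloor t/6T\rfloor$ blocks $[u,u+6T]$, and put $a=3\ell_T$. Let $Q$ consist of the marks in $(-a,a)\times[u+3T,u+5T]$.

The event $\mathcal S$ requires a ladder on the block, with rungs in steps 1, 2, 3 and 6, and an occupied site in $(-a,a)$ at time $u+T$. It is increasing and does not depend on $Q$. By Harris and (A5),

$$\mathbb P(\mathcal S)\ge c\rho(t)/\rho(T).$$

On $\mathcal S$, both rails are occupied from time $u+2T$ to the end of the block. Consider a path that passes through the region of $Q$ and ends outside $[-2a,2a]$ or after the block. After its last visit to that region, it meets a rail or the last rung. It can therefore be rerouted along the ladder, avoiding $Q$. Thus $Q$ affects $Z$ only through

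$$G=\int_{u+3T}^{u+6T}s(0,v)\,dv.$$

Let $F$ be the part of this integral over $[u+4T,u+5T]$. By (L), on $\mathcal S$ every point $(0,v)$ in this range that is reached from time $u+2T$ is occupied. By Harris,

$$\langle\mathbf 1_{\mathcal S}F\rangle\ge\mathbb P(\mathcal S)\,T\rho(3T).\tag{D2}$$

Let $\mathcal B$ be the event that $[-\ell_T,\ell_T]$ has no vertical crossing during $[u+3T,u+4T]$, and that neither of its halves is crossed toward the origin during $[u+3T,u+5T]$. This event is decreasing, depends only on $Q$, has probability at least $c$, and forces $F=0$.

Since $G-F$ is increasing, conditioning on $\mathcal B$ lowers the $Q$-average of $G$ by at least $\langle F\rangle_Q$. Therefore ${\rm Var}_QG\ge\mathbb P(\mathcal B)\langle F\rangle_Q^2$. By Cauchy-Schwarz and (D2), each block contributes at least $c\,\mathbb P(\mathcal S)[T\rho(3T)]^2$ to (D1). Summing over blocks and using (8) and (10),

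$${\rm Var}\,Z\ge c\,\frac tT\,\frac{\rho(t)}{\rho(T)}\,[T\rho(T)]^2\ge c\,\bar h(t)\,\bar h(T).\qquad∎$$
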